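\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal effective bounds on normal surfaces]{Optimal effective bounds on normal surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
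\subjclass[2020]{14C20, 14J17, 14J60, 14G17}
\keywords{normal surface, positive characteristic, Fujita conjecture, very ampleness}

\begin{document}

\begin{abstract}
Let $A$ be an ample Cartier divisor on a log canonical projective surface $X$ of Gorenstein index $m\geq 2$, in any characteristic. We prove that $mK_X+(m+1)A$ is base point free and $mK_X+(m+2)A$ is very ample, unless $(X,A)$ is the cone over the rational normal curve of degree $m$. Both bounds are optimal for every $m$. For $m\geq 3$ they hold for arbitrary normal singularities.
\end{abstract}

\maketitle

\section{Introduction}

No fixed multiple of an ample divisor $A$ is very ample on all surfaces. To obtain a uniform statement one has to add the canonical divisor. Fujita's conjecture predicts that $K_X+3A$ is base point free and $K_X+4A$ is very ample on a smooth projective surface $X$, and Reider proved this in characteristic zero (\cite{Reider}).

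In positive characteristic one copy of $K_X$ is not enough: for every $b$, Gu, Zhang and Zhang found a smooth polarized surface on which $K_X+bA$ has a base point (\cite{GZZ}). Two copies do suffice. Building on work of Shepherd-Barron (\cite{SB}), Di Cerbo and Fanelli showed that on a smooth surface of general type $2K_X+4A$ is very ample if $p\geq 3$, and $2K_X+19A$ is very ample if $p=2$ (\cite{DCF}).

Singular surfaces were treated by Witaszek (\cite[Theorem 1.2]{Witaszek}). If $X$ is Kawamata log terminal, $p>5$, and $mK_X$ is Cartier, he proved that $4mK_X+14mA$ is base point free and $13mK_X+45mA$ is very ample. He also gave bounds of the same shape for $F$-pure $\QQ$-factorial surfaces. Later, Enokizono (\cite{Enokizono}) and Larsen and Tenie (\cite{LT}) proved Reider-type theorems on normal surfaces in positive characteristic. Their conditions involve further invariants of $X$, such as the Frobenius-nilpotent part of $H^1(X,\cO_X)$ or the error term in Bogomolov's inequality. Among bounds in positive characteristic which depend on the index alone, those of Witaszek are the best known to us.

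We determine the optimal bounds and remove the restriction on the characteristic. Except in one case, we also remove every restriction on the singularities. Recall that the \emph{Gorenstein index} is the least $m>0$ for which $mK_X$ is Cartier.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective surface of Gorenstein index $m$ over an algebraically closed field of arbitrary characteristic, and let $A$ be an ample Cartier divisor. Assume that $(X,A)\not\simeq(\PP(1,1,m),\cO(m))$.
\begin{enumerate}
\item If $m=1$, then $2K_X+4A$ is base point free and $2K_X+5A$ is very ample.
\item If $m\geq 2$, then $mK_X+(m+1)A$ is base point free.
\item If $m\geq 3$, then $mK_X+(m+2)A$ is very ample. The same holds for $m=2$ if the non-Gorenstein points of $X$ are log canonical.
\end{enumerate}
\end{theorem}

None of the coefficients can be lowered, even for toric surfaces. The cone $\PP(1,1,2m)$ with $A=\cO(2m)$ has index $m$ and satisfies $mK_X+(m+1)A\sim 0$, so the coefficients of $A$ are optimal. The coefficient of $K_X$ has to be a multiple of $m$. (For $m=1$, it is the non-toric examples of \cite{GZZ} which force this coefficient to be at least $2$.) The excluded cone has index $m$ only for odd $m$. It is a true exception, since $mK_X\sim-(m+2)A$ on it.

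Theorem \ref{thm:main} therefore settles the problem for log canonical surfaces, and these include all surfaces in Witaszek's theorems. For general normal surfaces \emph{one case remains open}: when $m=2$, we do not know whether $2K_X+4A$ separates tangent vectors at points which are neither log canonical nor Gorenstein. We do show that it defines an injective morphism which is an immersion at all other points (Corollary \ref{cor:two} and Proposition \ref{prop:cone}).

Theorem \ref{thm:general} gives a version for $k$-very ampleness which does not involve the index. It shows, for instance, that $5mK_X$ is very ample on a log canonical surface of index $m\geq2$ with $K_X$ ample, where \cite{Witaszek} has $58mK_X$. It also improves the bound $2K_X+19A$ of \cite{DCF} in characteristic two to $2K_X+4A$.

The proof has three ingredients. The first is an instability criterion for rank two bundles, valid in every characteristic. It comes from applying the cone theorem to Shepherd-Barron's inseparable cover. The second is Serre's construction, carried out on the singular surface itself. On the minimal resolution the resulting bundle loses at most $-\Delta^2$ in discriminant, where $\Delta$ is the discrepancy divisor, and the second copy of $K_X$ makes up exactly for this loss. We obtain a curve on which the linear system already fails. The third ingredient is a set of upper bounds for the arithmetic genus of this curve.

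As a consequence we get a Matsusaka-type bound for all normal surfaces. It is an effective form of a theorem of Koll\'ar (\cite[Theorem 2.1.2]{Kollar}) and, unlike \cite[Corollary 1.3]{Witaszek}, it does not depend on the index.

\begin{corollary}\label{cor:matsusaka}
Let $A$ be an ample and $N$ a nef Cartier divisor on a normal projective surface $X$, with $(X,A)\not\simeq(\PP^2,\cO(1))$. Put $d=(K_X+2A)\cdot A$. Then $nA-N$ is very ample for every integer
\[
n\geq 1+\frac{(3d+A\cdot N)(d+2)}{A^2}.
\]
\end{corollary}

Section 2 contains the preliminaries, including the first two ingredients. In Section 3 we bound the genus and prove Theorem \ref{thm:main}. Section 4 gives the general version and discusses the open case. Section 5 proves Corollary \ref{cor:matsusaka}.

Reider's method on normal surfaces in characteristic zero was developed by Sakai (\cite{Sakai90}) and Langer (\cite{Langer00}). The comparison of a sheaf with its reflexive pull-back through Riemann--Roch follows Langer (see \cite[Section 3]{Langer23}). The use of a map to the dualizing sheaf of a curve is taken from Catanese, Franciosi, Hulek and Reid (\cite{CFHR}). For recent work on smooth surfaces in positive characteristic, see \cite{Murayama} and \cite{YZ}.

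\section{Preliminaries}

The ground field is algebraically closed of characteristic $p\geq0$. Throughout, $X$ is a normal projective surface and $\pi\colon Y\to X$ is its minimal resolution. We use Mumford's pull-back and intersection numbers for Weil divisors. A Weil $\QQ$-divisor is \emph{nef} if it meets every curve non-negatively. Pull-back preserves both nefness and effectivity. The strict transform of a divisor $B$ is denoted by $\tB$.

The divisor $K_Y$ is $\pi$-nef, and
\[
\pi^*K_X=K_Y+\Delta
\]
with $\Delta$ effective and exceptional. If $\Delta=0$, then $X$ has only rational double points, so it is Gorenstein. Over a log canonical point the coefficients of $\Delta$ are at most one. This is the only property of such points that we use.

A Cartier divisor $L$ \emph{separates} a finite subscheme $Z$ if $H^0(X,L)\to H^0(Z,L|_Z)$ is surjective. This holds when $H^1(X,I_Z(L))=0$. The divisor is \emph{$k$-very ample} if it separates all subschemes of length $k+1$. For $k=0$ and $k=1$ this means base point free and very ample, respectively.

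For an effective Weil divisor $B$ we put
\[
\cO_B=\cO_X/\cO_X(-B),\qquad \omega_B=\cO_X(K_X+B)/\cO_X(K_X).
\]
A quotient of the form $\cO_X(G)/\cO_X(G-B)$ has no non-zero subsheaf of finite length. Reflexive sheaves on $X$ are Cohen--Macaulay, so Serre duality gives $\chi(\cO_X(K_X))=\chi(\cO_X)$ and $\chi(\omega_B)=-\chi(\cO_B)$. It also gives $H^1(\omega_B)\neq0$ for $B\neq0$.

We use the Hodge index theorem in the following form. If $D$ and $B$ are $\QQ$-divisors with $D^2>0$ and $0\leq t\leq D\cdot B\leq D^2/2$, then
\begin{equation}\label{eq:hodge}
(D-B)\cdot B\;\geq\; D\cdot B-\frac{(D\cdot B)^2}{D^2}\;\geq\; t-\frac{t^2}{D^2}.
\end{equation}

\begin{lemma}[{cf.\ \cite[Section 3]{Langer23}}]\label{lem:full}
Let $\cE$ be a torsion free sheaf of rank $r$ on $X$, and let $\cF=(\pi^*\cE)^{\vee\vee}$. Then
\[
\chi(\cF)-r\chi(\cO_Y)\geq\chi(\cE)-r\chi(\cO_X).
\]
\end{lemma}
\begin{proof}
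The map $\cE\to\pi_*\cF$ is injective with cokernel of finite length. By the Leray spectral sequence it suffices to show that, at each singular point $x$, the sheaf $R^1\pi_*\cF$ is a quotient of $(R^1\pi_*\cO_Y)^{\oplus r}$.

The map $\pi^*\cE\to\cF$ is surjective outside a finite set. Hence $r$ general sections of $\cE$ on an affine neighbourhood of $x$ define an injection $\cO_Y^{\oplus r}\to\cF$ which is an isomorphism at the generic point of each curve over $x$. The support of its cokernel is finite over a neighbourhood of $x$, so $R^1\pi_*$ of the cokernel vanishes there.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $G$ be a Weil divisor on $X$, and let $G'$ be a divisor on $Y$ with $\pi_*\cO_Y(G')=\cO_X(G)$. For every effective Weil divisor $B$ there is an injection
\[
\cO_X(G)/\cO_X(G-B)\longrightarrow\pi_*\cO_{\tB}(G')
\]
with cokernel of finite length. In particular, for a prime divisor $C$,
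\[
\chi\big(\cO_X(G)/\cO_X(G-C)\big)\leq G\cdot C+1.
\]
\end{lemma}
\begin{proof}
A section of $\cO_X(G)$ vanishes on $\tB$ if and only if it does so at the generic points of $\tB$, that is, if and only if it lies in $\cO_X(G-B)$. This gives the injection, and it is an isomorphism over the smooth locus. For the second claim take $G'=\lfloor\pi^*G\rfloor$, and use $G'\cdot\tC\leq G\cdot C$ and $\chi(\cO_{\tC})\leq1$.
\end{proof}

\subsection{Adjoint divisors}
The results of this subsection are standard (cf.\ \cite{Sakai86}).

\begin{lemma}\label{lem:adjoint}
Let $H$ be a nef and big divisor on a smooth projective surface $T$.
\begin{enumerate}
\item Assume that $H$ is positive on every $(-1)$-curve. Then $K_T+2H$ is nef unless $(T,H)\simeq(\PP^2,\cO(1))$. Moreover, $K_T+H$ is nef unless $T\simeq\PP^2$, or $T$ is a $\PP^1$-bundle whose fibres have $H$-degree one.
\item If $H^2\geq2$, then $K_T+2H$ is pseudo-effective.
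\end{enumerate}
\end{lemma}
\begin{proof}
By the cone theorem, it is enough to test (1) on $K_T$-negative extremal rays. These are spanned by $(-1)$-curves, fibres of $\PP^1$-bundles, or lines in $\PP^2$ (\cite[Theorems 1.24 and 1.28]{KM}). Their $K_T$-degrees are $-1$, $-2$ and $-3$, and (1) follows.

For (2), successively contract $(-1)$-curves of $H$-degree zero. The divisor $H$ descends at each step, and $K_T+2H$ is the pull-back of the corresponding divisor plus an effective one. At the end (1) applies.
\end{proof}

If $A$ is an ample Cartier divisor on $X$, then part (1) applies to $H=\pi^*A$ on $Y$, since $\pi$ contracts no $(-1)$-curve.

We call $(X,A)$ a \emph{generalized cone of genus $g$} if $X$ is singular and $Y$ is a $\PP^1$-bundle over a curve of genus $g$, with fibre $f$ satisfying $H\cdot f=1$. Put $e=A^2$. As $Y$ has Picard number two, there is just one exceptional curve $E$, and
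\begin{equation}\label{eq:cone}
E\equiv a(H-ef),\qquad K_Y+2H\equiv(2g-2+e)f,\qquad K_X+A\equiv\frac{2g-2}{e}A,
\end{equation}
where $a=E\cdot f>0$. The middle formula follows from $K_Y^2=8(1-g)$.

\begin{lemma}\label{lem:cases}
If $X$ is not Gorenstein and $A$ is an ample Cartier divisor, then one of the following holds:
\begin{enumerate}
\item $(X,A)\simeq(\PP(1,1,e),\cO(e))$ with $e\geq3$;
\item $(X,A)$ is a generalized cone of genus $g\geq2$;
\item $K_Y+\pi^*A$ is nef and $(K_X+A)^2\geq-\Delta^2>0$.
\end{enumerate}
In the last two cases $K_X+A$ is nef and $(K_X+A)\cdot A>0$.
\end{lemma}
\begin{proof}
If $K_Y+H$ is nef, then $0\leq(K_Y+H)^2=(K_X+A)^2+\Delta^2$. Since $\Delta\neq0$, we are in case (3). Otherwise $(X,A)$ is a generalized cone by Lemma \ref{lem:adjoint}. For $g=0$ we get case (1).

Suppose that $g=1$. The curve $E$ dominates an elliptic curve, so $0\leq(K_Y+E)\cdot E=ae(1-a)$, and $E$ is a section. The divisor $K_Y+E+H$ is trivial on the fibres and on $E$, hence trivial. Thus $K_X\sim-A$ is Cartier, which was excluded.
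\end{proof}

\subsection{Unstable vector bundles}
For a rank two bundle $\cF$ on a smooth projective surface, put $\delta(\cF)=c_1(\cF)^2-4c_2(\cF)$. Semistability means slope semistability for a fixed ample divisor.

\begin{theorem}[{\cite{Bogomolov}, \cite[Theorem 1]{SB}, \cite[Theorem 3.2]{Langer04}}]\label{thm:bogomolov}
Assume that $\delta(\cF)>0$. If $p=0$, then $\cF$ is not semistable. If $p>0$, then some iterated Frobenius pull-back $(F^j)^*\cF$, $j\geq0$, is not semistable.
\end{theorem}

The cover in the next proof is the one constructed in \cite{SB}. Applying Lemma \ref{lem:adjoint} to it avoids any distinction by characteristic or Kodaira dimension.

\begin{proposition}\label{prop:unstable}
Let $H$ be a nef and big divisor on a smooth projective surface $Y$ such that $P=K_Y+2H$ is nef. Let $\cF$ be a rank two bundle with $\delta(\cF)>P^2$. Then there is an exact sequence
\[
0\to\cO_Y(G_1)\to\cF\to I_\xi(G_2)\to0
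\]
with $\xi$ finite, $G_1-G_2$ big, and $(G_1-G_2)^2>0$.
\end{proposition}
\begin{proof}
A saturated destabilizing line subsheaf of $\cF$ gives such a sequence. Indeed, $G_1-G_2$ then has positive degree, and its square is $\delta(\cF)+4\length\xi>0$. So assume that $\cF$ is semistable.

By Theorem \ref{thm:bogomolov}, we have $p>0$, and some $\cG=(F^j)^*\cF$ is semistable while $F^*\cG$ is not. Let
\[
0\to\cO_Y(G_1)\to F^*\cG\to I_\xi(G_2)\to0
\]
be a destabilizing sequence, and put $\Theta=G_1-G_2$. Then $\Theta$ is big, and Riemann--Roch gives $\vol(\Theta)\geq\Theta^2\geq p^2\delta(\cF)$.

Let $\rho\colon\PP(\cG)\to Y$ be the bundle of rank one quotients. Over $Y\setminus\xi$, let $T^\circ\subset\PP(\cG)$ be the zero scheme of the composition
\[
\rho^*\cO_Y(G_1)\to\rho^*F^*\cG\to\cO(p).
\]
In fibre coordinates $u,v$ it has equation $\alpha u^p+\beta v^p=0$, where $\alpha$ and $\beta$ have no common zero. So $T^\circ$ is finite and flat of degree $p$ over $Y\setminus\xi$.

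If the ratio $(\alpha:\beta)$ were a $p$-th power, then $\cO_Y(G_1)$ would be the Frobenius pull-back of a saturated line subsheaf of $\cG$, and this subsheaf would destabilize $\cG$. Hence $T^\circ$ is integral.

On $T^\circ$ we have $\cO(p)\simeq\rho^*\cO_Y(G_2)$. Moreover $pc_1(\cG)=G_1+G_2$. By adjunction,
\[
pK_{T^\circ}\sim\rho^*\big(pK_Y+(G_1+G_2)+(p-2)G_2-pG_1\big)=\rho^*\big(pK_Y-(p-1)\Theta\big).
\]
Let $T$ be a smooth projective model of $T^\circ$ with a morphism $\tau\colon T\to Y$ extending $\rho$. Normalization subtracts the conductor from the canonical divisor. Therefore $pK_Y-(p-1)\Theta-\tau_*K_T$ is $\QQ$-linearly equivalent to an effective divisor.

Since $(\tau^*H)^2=pH^2\geq2$, the divisor $K_T+2\tau^*H$ is pseudo-effective by Lemma \ref{lem:adjoint}(2). Pushing forward, we see that $pP-(p-1)\Theta$ is pseudo-effective. Thus
\[
P^2=\vol(P)\geq\Big(\frac{p-1}{p}\Big)^2\vol(\Theta)\geq(p-1)^2\delta(\cF),
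\]
a contradiction.
\end{proof}

\subsection{Reider's analysis on a normal surface}

\begin{setting}\label{setting}
Let $A$ be a nef and big Cartier divisor on $X$, put $H=\pi^*A$, and assume that $P=K_Y+2H$ is nef. Let $\ell\geq1$ be an integer, and let $L$ be a Cartier divisor such that either
\begin{enumerate}
\item[(A)] $L-2K_X-(\ell+3)A$ is nef, or
\item[(B)] $L-2K_X-(\ell+2)A$ is nef and $(K_X+A)\cdot A>0$.
\end{enumerate}
Let $Z\subset X$ be a subscheme of length at most $\ell$, possibly empty. Put
\[
D=L-K_X,\qquad M=\pi^*D-\Delta .
\]
\end{setting}

The divisor $M-P-(\ell+1)H$ is nef in case (A), and $M-P-\ell H$ is nef in case (B). So $M$ is nef and big. We claim that
\begin{equation}\label{eq:M}
M^2>P^2+(\ell+1)^2\geq P^2+4\ell.
\end{equation}
In case (A) we have $M^2-P^2\geq2(\ell+1)P\cdot H+(\ell+1)^2H^2$. Either $H^2\geq2$, or $P\cdot H$ is odd and hence positive. In case (B) we have $P\cdot H\geq2$, so $M^2-P^2\geq4\ell+\ell^2$. This proves \eqref{eq:M}.

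\begin{proposition}\label{prop:reider}
In Setting \ref{setting}, assume that $H^1(X,I_Z(L))\neq0$. Then there is a non-zero effective Weil divisor $B$ on $X$ such that
\begin{enumerate}
\item $(D-2B)\cdot A>0$ and $(D-2B)\cdot D\geq0$;
\item $L\cdot B\leq\length(Z\cap B)+2\chi(\omega_B)$;
\item $(L-2K_X-B-C)\cdot C\leq\ell+2$ for every prime component $C$ of $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Serre duality gives a non-split extension
\[
0\to\cO_X(K_X)\to\cE\to I_Z(L)\to0.
\]
Let $\cF=(\pi^*\cE)^{\vee\vee}$. By Lemma \ref{lem:full},
\[
\chi(\cF)-2\chi(\cO_Y)\geq\tfrac12L\cdot(L-K_X)-\ell.
\]
The class $c_1(\cF)-K_Y$ differs from $\pi^*L$ by an exceptional divisor, so its square is at most $L^2$. Riemann--Roch on $Y$ now gives
\begin{align*}
\delta(\cF)&=4\big(\chi(\cF)-2\chi(\cO_Y)\big)-(c_1(\cF)-K_Y)^2+K_Y^2\\
&\geq2L\cdot(L-K_X)-4\ell-L^2+K_X^2+\Delta^2\\
&=D^2+\Delta^2-4\ell=M^2-4\ell.
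\end{align*}
By \eqref{eq:M}, Proposition \ref{prop:unstable} applies. Let $G_1$, $G_2$ and $\xi$ be as in that proposition. Let $U$ be the smooth locus of $X$ with $Z$ and $\pi(\xi)$ removed.

The composition $\cO_U(G_1)\to\cE|_U\to\cO_U(L)$ is non-zero. Otherwise $\cO_U(G_1)=\cO_U(K_X)$, and so $(G_1-G_2)\cdot H=-D\cdot A<0$. Let $B$ be the closure of its zero divisor. Then $\pi_*(G_1-G_2)\sim D-2B$. Since $G_1-G_2$ is big, while $A$ and $D=\pi_*M$ are nef and big, we get (1).

The composition $\cO_U(K_X)\to\cE|_U\to\cO_U(G_2)$ has the same cokernel as the previous one. We may thus identify it with the inclusion $\cO_U(K_X)\subset\cO_U(K_X+B)$. By reflexivity we obtain a map $\cE\to\cO_X(K_X+B)$ extending this inclusion. If $B=0$, this map splits the extension, so $B\neq0$. Passing to quotients gives a map
\[
\theta\colon I_Z(L)\to\omega_B
\]
which is surjective on $U$.

As $\omega_B$ has no subsheaf of finite length, $\theta$ factors through the image $\cJ$ of $I_Z(L)$ in $\cO_B(L)$. On $U$, the map $\cJ\to\omega_B$ is a surjection of invertible $\cO_B$-modules, hence an isomorphism. It is therefore injective with cokernel of finite length, and
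\[
L\cdot B-\chi(\omega_B)-\length(Z\cap B)=\chi(\cJ)\leq\chi(\omega_B).
\]
This is (2).

Finally, compose $\theta$ with the surjection onto $\mathcal Q=\cO_X(K_X+B)/\cO_X(K_X+B-C)$. The same argument on $C$, followed by Lemma \ref{lem:restrict}, gives
\[
L\cdot C-\ell\leq\chi(\omega_C)+\chi(\mathcal Q)\leq(K_X+C)\cdot C+(K_X+B)\cdot C+2,
\]
which is (3).
\end{proof}

\section{Base point freeness and very ampleness}

In this section we rule out the curve $B$ of Proposition \ref{prop:reider} by bounding $\chi(\omega_B)$.

For a $\QQ$-divisor $G$ on $Y$, put $q(G)=G\cdot(G+K_Y)$. Given an effective Weil divisor $B$ on $X$, define an integral exceptional divisor $V$ by
\[
(\pi^*\cO_X(K_X+B))^{\vee\vee}=\cO_Y(K_Y+\tB+V).
\]
Lemma \ref{lem:full} and Riemann--Roch give
\begin{equation}\label{eq:genus}
2\chi(\omega_B)\leq q(\tB+V).
\end{equation}
Write $V-\Delta=V^+-V^-$, where $V^+$ and $V^-$ are effective without common components, and set
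\[
B'=\tB+V^+.
\]
This is an effective $\QQ$-divisor with $\pi_*B'=B$.

\begin{lemma}\label{lem:genus}
For every $X$ we have
\begin{equation}\label{eq:rough}
2\chi(\omega_B)\leq(K_X+B)\cdot B-\tfrac14\Delta^2.
\end{equation}
If every singular point of $X$ is log canonical or Gorenstein, or if $\pi$ has only one exceptional curve, then
\begin{equation}\label{eq:fine}
2\chi(\omega_B)\leq B'\cdot(B'+K_Y+2\Delta).
\end{equation}
\end{lemma}
\begin{proof}
Write $\tB+V=\pi^*B+\Gamma$ with $\Gamma$ exceptional. Then
\[
q(\tB+V)=(K_X+B)\cdot B+(\Gamma-\tfrac12\Delta)^2-\tfrac14\Delta^2 .
\]
The middle term is non-positive, so \eqref{eq:genus} implies \eqref{eq:rough}.

Let $W=\Delta-V^-$ be the coefficientwise minimum of $V$ and $\Delta$. Since $\tB+V=B'+W$,
\[
q(\tB+V)=B'\cdot(B'+K_Y+2\Delta)-2B'\cdot V^-+q(W).
\]
Here $B'\cdot V^-\geq0$, so \eqref{eq:fine} follows once $q(W)\leq0$. We have $q(W)=\sum_xq(W_x)$, where the subscript denotes the part lying over a singular point $x$.

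If $x$ is Gorenstein, the inclusion $\cO_X(K_X)\subset\cO_X(K_X+B)$ shows that $V_x\geq\Delta_x$. So $W_x=\Delta_x$ and $q(W_x)=0$.

If $x$ is log canonical, the coefficients of $\Delta_x$ lie in $[0,1]$, while those of $V_x$ are integers. Hence $W_x=W_1-W_2$, where $W_1$ is the part of $\Delta_x$ on the curves with positive coefficient in $V$, and $W_2\geq0$ is supported on the other curves. Thus
\[
q(W_x)=-W_1\cdot(\Delta_x-W_1)-2W_1\cdot W_2+W_2^2-K_Y\cdot W_2,
\]
and each of the four terms is non-positive.

Finally, suppose that there is one exceptional curve. If $V\geq\Delta$, then $q(W)=q(\Delta)=0$. Otherwise $V\leq\Delta$ and $B'=\tB$. Lemma \ref{lem:restrict} embeds $\omega_B$ into $\pi_*\cO_{\tB}(K_Y+\tB+V)$ with cokernel of finite length, so
\[
2\chi(\omega_B)\leq q(\tB)+2V\cdot\tB\leq q(\tB)+2\Delta\cdot\tB.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If the divisor $B$ of Proposition \ref{prop:reider} satisfies \eqref{eq:fine}, then
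\[
(M-B')\cdot B'\leq\length(Z\cap B)\qquad\text{and}\qquad M\cdot B'<\ell+1.
\]
\end{lemma}
\begin{proof}
We have $\pi^*L=M+K_Y+2\Delta$, so the first inequality follows from Proposition \ref{prop:reider}(2). It gives $(M-2B')^2\geq M^2-4\ell>0$. Also $(M-2B')\cdot H=(D-2B)\cdot A>0$. Hence $M-2B'$ is big, and $M\cdot B'\leq M^2/2$. If $M\cdot B'\geq\ell+1$, then \eqref{eq:hodge} and \eqref{eq:M} yield
\[
(M-B')\cdot B'\geq\ell+1-\frac{(\ell+1)^2}{M^2}>\ell,
\]
contrary to the first inequality.
\end{proof}

\subsection{Log canonical and Gorenstein singularities}

\begin{proposition}\label{prop:lc}
In Setting \ref{setting}, assume that every singular point of $X$ is log canonical or Gorenstein, and that $Z$ meets no curve of $A$-degree zero. In case \textup{(B)}, assume also that $K_Y+H$ is nef. Then $H^1(X,I_Z(L))=0$.
\end{proposition}
\begin{proof}
Suppose not, and take $B$ from Proposition \ref{prop:reider}. Lemmas \ref{lem:genus} and \ref{lem:small} apply to it. In both cases $M-(\ell+1)H$ is nef, so
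\[
(\ell+1)A\cdot B\leq M\cdot B'<\ell+1.
\]
Since $A$ is Cartier, this forces $A\cdot B=0$. Then $Z\cap B=\emptyset$, and $(M-B')\cdot B'\leq0$. But $M\cdot B'\geq0$, and $B'^2<0$ by the Hodge index theorem. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
Let $2K_X$ be Cartier, and let $A$ be an ample Cartier divisor such that $K_Y+\pi^*A$ is nef and $(K_X+A)\cdot A>0$. Let $\Sigma$ be the set of points of $X$ which are neither log canonical nor Gorenstein. Then $L=2K_X+(\ell+2)A$ separates every subscheme $Z$ of length $\ell$ which is reduced at the points of $\Sigma$.
\end{corollary}
\begin{proof}
Let $\nu\colon X'\to X$ be the minimal resolution of the points of $\Sigma$. The surface $X'$ is projective, and its minimal resolution is $Y$. Write $\nu^*(2K_X)=2K_{X'}+R$. Then $R$ is an effective Cartier divisor with $\nu(R)=\Sigma$.

Let $Z'$ be the part of $Z$ outside $\Sigma$. Proposition \ref{prop:lc} applies to $X'$, $\nu^*A$, $Z'$ and the divisor $\nu^*L-R=2K_{X'}+(\ell+2)\nu^*A$. Hence
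\[
H^0(X,L)=H^0(X',\nu^*L)\longrightarrow H^0(Z',L|_{Z'})\oplus H^0(R,\nu^*L|_R)
\]
is surjective. The last summand contains the direct sum of the fibres of $L$ at the points of $\Sigma$, so $L$ separates $Z$.
\end{proof}

\subsection{Arbitrary singularities}
With a third copy of $K_X$, the rough bound \eqref{eq:rough} suffices. It forces $B$ to be small, while Proposition \ref{prop:reider}(3) forces $B$ to be large.

\begin{proposition}\label{prop:three}
Let $A$ be an ample Cartier divisor such that $K_Y+\pi^*A$ is nef, and assume that $\Delta\neq0$. Let $\ell\geq 1$, and let $L$ be a Cartier divisor such that $N=L-3K_X-(\ell+3)A$ is nef. Then $H^1(X,I_Z(L))=0$ for every $Z$ of length at most $\ell$.
\end{proposition}
\begin{proof}
The divisor $S=K_X+A$ is nef, and $S^2\geq-\Delta^2>0$ as in Lemma \ref{lem:cases}. We have
\[
L-2K_X=S+(\ell+2)A+N,\qquad D=2S+(\ell+1)A+N,
\]
so we are in case (B) of Setting \ref{setting}. Suppose that the vanishing fails, and take $B=\sum b_CC$ from Proposition \ref{prop:reider}. Part (2) of that proposition and \eqref{eq:rough} give
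\begin{equation}\label{eq:upper}
(D-B)\cdot B\leq\ell+\tfrac14S^2.
\end{equation}

Since $A\cdot C\geq1$, part (3) gives $S\cdot C\leq(B+C)\cdot C$ for every component $C$. Summing and using the Hodge index theorem, we get
\[
S\cdot B\leq B^2+\sum b_CC^2\leq\frac{(S\cdot B)^2+\sum b_C(S\cdot C)^2}{S^2}\leq\frac{2(S\cdot B)^2}{S^2}.
\]
If $S\cdot B=0$, then $B^2$ and all $C^2$ are negative, contradicting the first inequality. Therefore $S\cdot B\geq S^2/2$.

Put $s=\sqrt{S^2}$ and $t=s^2+\ell+1$. Then $t\leq D\cdot B\leq D^2/2$. Moreover $D^2\geq(2s+\ell+1)^2$, because $S\cdot A\geq s$. Hence $t/\sqrt{D^2}\leq\max(s/2,1)$, and \eqref{eq:hodge} gives
\[
(D-B)\cdot B\geq s^2+\ell+1-\max(s^2/4,1)\geq\ell+\tfrac34s^2 .
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Generalized cones}
Here $K_Y+\pi^*A$ is not nef, and the rulings need a separate argument.

\begin{proposition}\label{prop:cone}
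Let $(X,A)$ be a generalized cone of genus $g\geq2$. Let $\ell\geq1$, and let $L$ be a Cartier divisor such that $L-2K_X-(\ell+2)A$ is nef. Then $H^1(X,I_Z(L))=0$ for every $Z$ of length at most $\ell$.
\end{proposition}
\begin{proof}
By \eqref{eq:cone}, we are in case (B) of Setting \ref{setting}, and $M\equiv(2g-2+e)f+cH$ with $c\geq\ell$. Suppose that the vanishing fails, and take $B$ from Proposition \ref{prop:reider}. Lemmas \ref{lem:genus} and \ref{lem:small} give $M\cdot\tB\leq M\cdot B'<\ell+1$. This forces $H\cdot\tB=1$ and $f\cdot\tB=0$, so $\tB$ is a single fibre $f$.

Write $V^+\equiv\epsilon(H-ef)$ with $\epsilon\geq0$. Then
\[
\ell\geq(M-B')\cdot B'=c+(2g-4+e)\epsilon+e\epsilon^2 .
\]
So $\epsilon=0$, that is, $V\leq\Delta$. By Lemma \ref{lem:restrict}, $\omega_B$ embeds into the direct image of $\cO_{\PP^1}(V\cdot f-2)$. As $H^1(\omega_B)\neq0$ and $\Delta\cdot f=1+(2g-2)/e>0$, we obtain
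\[
\chi(\omega_B)\leq\max(V\cdot f-1,0)-1<\Delta\cdot f-1.
\]
Proposition \ref{prop:reider}(2) now gives $L\cdot B<\ell+2\Delta\cdot f-2$. On the other hand,
\[
L\cdot B=(M+K_Y+2\Delta)\cdot f=c+2\Delta\cdot f-2.
\]
This contradicts $c\geq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\ell=1$ for base point freeness and $\ell=2$ for very ampleness. If $m=1$, the excluded pair is $(\PP^2,\cO(1))$. So $K_Y+2\pi^*A$ is nef by Lemma \ref{lem:adjoint}, and Proposition \ref{prop:lc} in case (A) proves (1).

Let $m\geq2$, put $L=m(K_X+A)+\ell A$, and consider the three cases of Lemma \ref{lem:cases}.

The cone $\PP(1,1,e)$ has canonical class $\cO(-e-2)$. Its index is $e$ for odd $e$, and $e/2$ for even $e$. So in the first case $e=2m$ and $L\sim(\ell-1)A$, with $A$ very ample.

In the second case $L-2K_X-(\ell+2)A=(m-2)(K_X+A)$ is nef, and Proposition \ref{prop:cone} applies.

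In the third case, Corollary \ref{cor:two} applies if $m=2$. If $m\geq3$, then $L-3K_X-(\ell+3)A=(m-3)(K_X+A)$ is nef, and Proposition \ref{prop:three} applies.
\end{proof}

\section{Generalizations of the main theorem}

The three vanishing results of Section 3 do not require $K_X$ to be $\QQ$-Cartier. Together they give the following statement.

\begin{theorem}\label{thm:general}
Let $X$ be a normal projective surface in arbitrary characteristic. Let $A$ and $L$ be Cartier divisors with $A$ ample, and let $k\geq0$. Then $L$ is $k$-very ample and $H^1(X,L)=0$ in each of the following cases.
\begin{enumerate}
\item Every singular point is log canonical or Gorenstein, $(X,A)\not\simeq(\PP^2,\cO(1))$, and $L-2K_X-(k+4)A$ is nef.
\item Every singular point is log canonical or Gorenstein, $K_X+A$ is nef and not numerically trivial, and $L-2K_X-(k+3)A$ is nef.
\item $K_X+A$ is nef and not numerically trivial, and $L-3K_X-(k+4)A$ is nef.
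\end{enumerate}
\end{theorem}
\begin{proof}
Put $\ell=k+1$. We show that $H^1(X,I_Z(L))=0$ for all $Z$ of length at most $\ell$. Case (1) follows from Lemma \ref{lem:adjoint} and Proposition \ref{prop:lc}.

In cases (2) and (3), the divisor $L-2K_X-(\ell+2)A$ is nef and $(K_X+A)\cdot A>0$. If $K_Y+\pi^*A$ is not nef, then $X$ is singular. By Lemma \ref{lem:adjoint} and \eqref{eq:cone} it is a generalized cone of genus at least two, and we use Proposition \ref{prop:cone}. If $K_Y+\pi^*A$ is nef, we use Proposition \ref{prop:lc} in case (2) or when $\Delta=0$, and Proposition \ref{prop:three} otherwise.
\end{proof}

In particular, under the assumptions of Theorem \ref{thm:main}(3), the divisor $mK_X+(m+1+k)A+N$ is $k$-very ample for every nef Cartier divisor $N$. The rulings of $\PP(1,1,2m)$ show that this is optimal for all $m$ and $k$. If $X$ is log canonical of index $m\geq2$ and $K_X$ is ample, then case (2) with $A=mK_X$ shows that $5mK_X$ is very ample.

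\begin{remark}
The case left open in Theorem \ref{thm:main} needs a new idea, because \eqref{eq:fine} can fail at a rational singularity of index two. Consider a star-shaped resolution graph with a central rational curve of self-intersection $4-2n$ and $n\geq7$ arms, each a chain of two $(-2)$-curves. From the centre outwards, the coefficients of $\Delta$ are $\frac32$, $1$ and $\frac12$. Suppose that this is the only singular point and that $\tB$ meets the exceptional locus transversally, once on each outer curve. Then $B$ has $n$ branches at the point, so $2\chi(\omega_B)\geq q(\tB)+2n-2$. Completing the square on each arm shows that the right-hand side of \eqref{eq:fine} is at most $q(\tB)+5n/3$, whatever the effective exceptional divisor $V^+$ is. This is a counterexample only to the inequality, and not to the very ampleness of $2K_X+4A$.
\end{remark}

\section{Matsusaka-type bounds}

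In this section $A$ is an ample Cartier divisor and $(X,A)\not\simeq(\PP^2,\cO(1))$. Then $Q=K_X+2A$ is nef by Lemma \ref{lem:adjoint}. Put $d=Q\cdot A$.

\begin{lemma}[{cf.\ \cite[Theorem 3.3]{DCF}}]\label{lem:nef}
If $G$ is a nef Weil $\QQ$-divisor, then
\[
\frac{(A\cdot G)(d+2)}{A^2}A-G
\]
is nef.
\end{lemma}
\begin{proof}
Let $C$ be a prime divisor, and put $c=A\cdot C\geq1$. By adjunction on $Y$,
\[
-C^2\leq-\tC^2\leq2+K_Y\cdot\tC\leq Q\cdot C.
\]
Put $w=\sqrt{c^2+A^2(Q\cdot C)}$. Apply the Cauchy--Schwarz inequality to the projections of $G$ and $C$ onto the negative definite space $A^\perp$. As $G^2\geq0$, this gives
\[
G\cdot C\leq\frac{A\cdot G}{A^2}(c+w).
\]
For $G=Q$ this reads $w^2-c^2\leq d(c+w)$, so $w\leq c+d$. Hence $c+w\leq(d+2)c$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matsusaka}]
Put $L=nA-N$. Lemma \ref{lem:nef} with $G=3Q+N$ shows that $L-3K_X-7A$ is nef. Then $L-2K_X-5A$ and $L-3K_X-5A$ are nef as well. If every singular point is log canonical or Gorenstein, apply Theorem \ref{thm:general}(1) with $k=1$. Otherwise $K_X+A$ is nef and not numerically trivial by Lemma \ref{lem:cases}, and Theorem \ref{thm:general}(3) applies.
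\end{proof}

\end{document}
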